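\documentclass[11pt,reqno]{amsart}

\numberwithin{equation}{section}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\allowdisplaybreaks

\begin{document}

\title[Sharp regularity thresholds for the arrival time]{Sharp regularity thresholds for the arrival time equation}
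\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arrival time of a convex mean curvature flow in $\RR^{n+1}$ differs from that of a ball, to leading order, by a term built from a harmonic polynomial of some degree $k\ge2$. For every $n$ and every such polynomial we determine the exact order of differentiability that this term guarantees. We show that it is the actual order for an open and dense set of the domains with that leading term. In the plane, for $k\ge3$, the first derivative that can fail to be continuous has order $4(k+1)^2$; Huang and Zhu had found a failure at order $(k^2+k-1)^2$. In $\RR^4$, a cubic leading term always produces a logarithm at order $8$. We also prove that the arrival time of a generic convex planar domain is not $C^{25}$, and that in every dimension a $C^\infty$ arrival time is real analytic at the extinction point.
\end{abstract}
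\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mean curvature flow moves a hypersurface of $\RR^{n+1}$ with velocity equal to its mean curvature vector. A closed convex hypersurface moves inward, sweeps out the region $\Omega$ that it bounds, and disappears at a single point $x_0$ at a finite time $T$.

The whole evolution is therefore recorded by one function $U$ on $\Omega$, the \emph{arrival time}, whose value at $x$ is the moment at which the hypersurface crosses $x$. It is the viscosity solution of
\begin{equation}\label{eq:arrival}
|DU|\,\mathrm{div}\Big(\frac{DU}{|DU|}\Big)=-1\quad\text{in }\Omega,\qquad U=0\quad\text{on }\partial\Omega .
\end{equation}
The level set method behind this description is due to Osher and Sethian \cite{os}, and its analytic foundations to Chen--Giga--Goto \cite{cgg} and Evans--Spruck \cite{es1}. The function $U$ is smooth on $\Omega\setminus\{x_0\}$. This paper is about how smooth it is at $x_0$, which we place at the origin when writing expansions. All regularity statements are local in $\Omega$.

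\subsection{Regularity background}

Huisken \cite{hui93} showed that $U$ is $C^2$, and Kohn and Serfaty \cite{ks} that it is $C^3$ when $n=1$. For mean convex flows, twice differentiability was proved by Colding and Minicozzi \cite{cm16}. When $n\ge2$, \v{S}e\v{s}um \cite{se} found convex examples that are not $C^3$, and Sun and Xue \cite{sx} proved that this behavior is generic. Strehlke \cite{str} showed that, unless $\Omega$ is a ball, there are $k\ge2$ and a nonzero homogeneous harmonic polynomial $H_k$ of degree $k$ with
\begin{equation}\label{eq:leading}
U(x)=T-\frac{|x|^2}{2n}+|x|^{\frac{k(k-1)}{n}}H_k(x)+o(|x|^{d_k}),\qquad d_k:=k+\frac{k(k-1)}{n},
\end{equation}
and that every $H_k$ occurs. Call an integer $j\ge2$ a \emph{polynomial index} if $2n$ divides $j(j-1)$. The $H_k$ term in \eqref{eq:leading} is a polynomial exactly when $k$ is such an index, which is always the case in the plane. It then puts no visible limit on the regularity.

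Huang and Zhu \cite[Theorem 1.4]{hz1} discovered that regularity can fail nevertheless. For every $H_k$ they constructed uncountably many arrival times satisfying \eqref{eq:leading} that are not $C^{N}$, where
\begin{equation}\label{eq:HZ}
N=(k^2+k-1)^2\quad(n=1),\qquad N=\lceil d_j\rceil\quad(n\ge2),
\end{equation}
and $j$ is the least non-polynomial index with $j\ge k$. In \cite{hz2} they expanded the rescaled flow to all orders, and proved that $U$ is always $C^{24,\alpha}$ for $n=1$ and $C^{2,2/n}$ for $n\ge2$. Thus \eqref{eq:HZ} is optimal for $k=2$.

Three questions remain. What is the optimal order for the other values of $k$? Is the loss of regularity typical, in particular in the plane, where the mechanism of \cite{sx} is absent (see \cite[Remark 1.6]{hz1})? And what happens when no derivative is lost?

\subsection{Main results}

Let $\cK$ be the set of bounded convex domains in $\RR^{n+1}$. Let $\cK^\infty$ be the subset of those whose boundary is smooth with positive principal curvatures, and $\cK(H_k)$ the subset of those whose arrival time satisfies \eqref{eq:leading}. We call a subset $\mathcal G$ of a class $\mathcal C\subset\cK$ \emph{generic in} $\mathcal C$ if it is open and dense in $\mathcal C$ for the Hausdorff distance, and $\mathcal G\cap\cK^\infty$ is dense in $\mathcal C\cap\cK^\infty$ for the $C^\infty$ topology. We begin with the plane.

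\begin{theorem}\label{thm:plane}
Let $n=1$.
\begin{enumerate}
\item The domains whose arrival time is not $C^{25}$ are generic in $\cK$.
\item If $k\ge3$ and $\Omega\in\cK(H_k)$, then $U\in C^{4(k+1)^2-1,\alpha}$ for all $\alpha<1$. The domains for which $U\notin C^{4(k+1)^2}$ are generic in $\cK(H_k)$.
\end{enumerate}
\end{theorem}

For $k=3,4,5$ the orders $121,361,841$ in \eqref{eq:HZ} are thus replaced by the optimal orders $64,100,144$. Part (2) is a case of the following theorem. With $j$ as in \eqref{eq:HZ}, put
\begin{equation}\label{eq:mnk}
m(n,k)=\begin{cases}
5, & n=1,\ k=2,\\
2k+2, & n=1,\ k\ge3,\\
4, & n=k=3,\\
j, & \text{otherwise}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:general}
Let $n\ge1$ and $k\ge2$, and let $H_k\neq0$ be a homogeneous harmonic polynomial of degree $k$. Put $d=d_{m(n,k)}$ and $N=\lceil d\rceil$.
\begin{enumerate}
\item For every $\Omega\in\cK(H_k)$ we have $U\in C^{N-1,\alpha}$ whenever $N-1+\alpha<d$.
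\item The domains for which $U\notin C^N$ are generic in $\cK(H_k)$, and for them $U\notin C^{N-1,\alpha}$ whenever $N-1+\alpha>d$. They include uncountably many domains whose arrival times are pairwise distinct modulo rigid motion, rescaling and truncation.
\item If $k$ is not a polynomial index, or if $n=k=3$, then $U\notin C^N$ for every $\Omega\in\cK(H_k)$.
\end{enumerate}
\end{theorem}

Here truncation means restriction of $U$ to a superlevel set. For $n\ge2$ the theorem shows that \eqref{eq:HZ} is optimal with exactly one exception. In $\RR^4$ with $k=3$ the correct order is $8$ rather than $12$, and the failure occurs for every domain. The case $k=2$ of (1) is due to \cite{hz2}, and the first case of (3) is immediate from \eqref{eq:leading}.

The last result describes the regularity of each individual arrival time.

\begin{theorem}\label{thm:dichotomy}
For every $\Omega\in\cK$, exactly one of the following holds.
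\begin{enumerate}
\item $U$ is real analytic near the extinction point.
\item There are $m\ge2$, a nonzero homogeneous harmonic polynomial $H_m$ of degree $m$, a polynomial $P$ and $\varepsilon>0$ such that near the origin
\begin{equation}\label{eq:singular}
U=P+|x|^{\frac{m(m-1)}n}H_m(x)\,\ell(x)+\cE,\qquad |D^i\cE|\le C_i|x|^{d_m+\varepsilon-i}\quad(i\ge0),
\end{equation}
where $\ell=\log|x|$ if $m$ is a polynomial index and $\ell=1$ otherwise.
\end{enumerate}
In particular, a $C^\infty$ arrival time is real analytic near the extinction point.
\end{theorem}

\begin{remark}
Alternative (1) is not confined to balls: the Angenent oval has arrival time $T+\log\cos x_1-\log\cosh x_2$. The proof characterizes (1) by a sequence of polynomial equations in the asymptotic coefficients of the flow, but we do not solve this infinite system. We do not know whether balls and Angenent ovals are the only examples.
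\end{remark}

\subsection{Strategy and new ingredients}

As in the theory of Foias and Saut \cite{fs} for the Navier--Stokes equations, the asymptotic expansion of the rescaled flow is determined by one free coefficient $a_j$ in each space of spherical harmonics of degree $j\ge2$. Section \ref{sec:corr} reads off the regularity of $U$ from these coefficients. The expansion and its transfer to $U$ are due to Huang and Zhu \cite{hz1,hz2}; we rederive them because we need smooth dependence on the data. There are three further ingredients.

\emph{(1) The first resonance.} In the plane, a logarithm can appear when Fourier modes $l_1,\dots,l_p$ satisfy $(\sum l_i)^2-2=\sum(l_i^2-2)$. Huang and Zhu used the three modes $-k,\ k+1,\ k^2+k-2$. We show that for $k\ge3$ the first resonance is the quartic one
\[
k,\quad k,\quad k+3,\quad -(k+1),
\]
and we compute its coefficient in closed form. The computation is manageable because the squared curvature satisfies an equation with a purely quadratic nonlinearity. In $\RR^4$ the first resonance is quadratic, and the quaternionic structure of $\RR^4$ prevents it from vanishing. This is Section \ref{sec:obstruction}.

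\emph{(2) Prescribing the coefficients from the initial domain.} The constructions of \cite{str,hz1} produce flows that start near the sphere. In Section \ref{sec:prescribe} we show that any finite number of coefficients can be varied freely by small perturbations of an \emph{arbitrary} smooth strictly convex initial domain. We use the density of the range of the linearized flow and a recentering argument, two ideas that Sun and Xue \cite{sx} applied to the single coefficient $a_2$.

\emph{(3) Periodicity in imaginary time.} The rescaled flow extends holomorphically to a sector of complex times. If $U$ is smooth, the asymptotic expansion is formally periodic in imaginary time. In Section \ref{sec:analytic} we prove that the solution itself is then periodic, which forces the expansion to converge.

Section \ref{sec:proofs} assembles the proofs, and Appendix \ref{app} contains the one long calculation.

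\section{Preliminaries and setup}

\subsection{Background on mean curvature flow}

For $\Omega\in\cK$ write $\Omega_t=\{U>t\}$. We use the following known facts.

\begin{theorem}[\cite{es1,es3,gh,hui84,se}; see also {\cite[Theorem 1.7]{hz2}}]\label{thm:known}
For $0<t<T$ the domains $\Omega_t$ belong to $\cK^\infty$, and their boundaries form a smooth mean curvature flow. As $t\to0$ we have $\Omega_t\to\Omega$ in the Hausdorff distance, and smoothly if $\Omega\in\cK^\infty$. The flow preserves inclusions. Put
\[
s=\sqrt{2n(T-t)},\qquad \sigma=-\log s,\qquad \partial\Omega_t=\{x_0+s\,e^{u(\theta,\sigma)}\theta:\ \theta\in\Sp^n\},
\]
where $\Sp^n$ is the unit sphere. Then for every $\nu<2/n$, the function $u$ and each of its space-time derivatives are $O(e^{-\nu\sigma})$ as $\sigma\to\infty$.
\end{theorem}

The equation of a radial graph moving by mean curvature becomes
\begin{equation}\label{eq:u}
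u_\sigma=1-e^{-2u}+\frac{e^{-2u}}n\Big(\Delta u-\frac{\nabla u\cdot\nabla|\nabla u|^2}{2(1+|\nabla u|^2)}\Big)=:Lu+\cN(u),\qquad L=\frac1n\Delta+2 .
\end{equation}
Here $\cN$ is an analytic function of $(u,\nabla u,\nabla^2u)$ that vanishes to second order at $0$. Its quadratic part is $-2u^2-\frac2nu\Delta u$.

\subsection{Notations}

Let $E_j$ be the space of spherical harmonics of degree $j$, identified with homogeneous harmonic polynomials, and let $\pi_j$ be the $L^2$ projection onto it. On $E_j$ we have $L=-\mu_j$, where
\[
\mu_j=d_j-2\in\tfrac1n\ZZ,\qquad \mu_0=-2,\quad\mu_1=-1,\quad\mu_2=\tfrac2n .
\]
Put $V_M=E_2\oplus\dots\oplus E_M$.

For an integer $\mu\ge0$, let $\cP_\mu$ be the space of restrictions to $\Sp^n$ of homogeneous polynomials of degree $\mu$. For other $\mu$, let $\cP_\mu=\{0\}$. In the first case $\cP_\mu=E_\mu\oplus E_{\mu-2}\oplus\cdots$. Hence, for $j\ge2$,
\begin{equation}\label{eq:parity}
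E_j\subset\cP_{\mu_j}\ \text{ if $j$ is a polynomial index},\qquad E_j\perp\cP_{\mu_j}\ \text{ otherwise}.
\end{equation}
Since $2\nabla f\cdot\nabla g=\Delta(fg)-f\Delta g-g\Delta f$, we also have
\begin{equation}\label{eq:graded}
\Delta f\in\cP_\mu,\qquad fg,\ \nabla f\cdot\nabla g\in\cP_{\mu+\mu'}\qquad(f\in\cP_\mu,\ g\in\cP_{\mu'}).
\end{equation}

Put $\delta=\frac3{2n}$. A \emph{weight} is a number $\nu\in\{\delta,\delta+\frac1n,\delta+\frac2n,\dots\}$. It lies at distance at least $\frac1{2n}$ from every $\mu_j$. Fix a H\"older exponent $\alpha\in(0,1)$. For $\nu>0$, let $X_\nu$ be the space of functions on $\Sp^n\times[0,\infty)$ with
\[
\|w\|_{X_\nu}=\sup_{\sigma\ge0}e^{\nu\sigma}\|w\|_{C^{2+\alpha,1+\alpha/2}(\Sp^n\times[\sigma,\sigma+1])}<\infty ,
\]
and define $Y_\nu$ in the same way with $C^{\alpha,\alpha/2}$. Let $\Pi_\nu=1-\sum_{\mu_j<\nu}\pi_j$ and $Z_\nu=\Pi_\nu C^{2+\alpha}(\Sp^n)$. We abbreviate $\Pi=\Pi_\delta=1-\pi_0-\pi_1$.

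\section{Elliptic-parabolic correspondence}\label{sec:corr}

\subsection{Formal solutions}

Let $\cF$ be the space of polynomials in $\sigma$ whose coefficients are finite sums of spherical harmonics. Consider a formal series
\[
\hat u=\sum_{\mu\in\frac1n\ZZ,\ \mu\ge\mu_2}e^{-\mu\sigma}\varphi_\mu,\qquad\varphi_\mu\in\cF .
\]
It solves \eqref{eq:u} if and only if
\begin{equation}\label{eq:rec}
(\partial_\sigma-\mu-L)\varphi_\mu=g_\mu\qquad\text{for all }\mu,
\end{equation}
where $g_\mu\in\cF$ is the coefficient of $e^{-\mu\sigma}$ in $\cN(\hat u)$. This coefficient involves only the $\varphi_{\mu'}$ with $\mu'<\mu$. On $E_j$-valued polynomials the operator in \eqref{eq:rec} is $\partial_\sigma+\mu_j-\mu$. It is bijective if $\mu\ne\mu_j$, and surjective with kernel $E_j$ if $\mu=\mu_j$. So for every sequence $\ba=(a_j)_{j\ge2}$ with $a_j\in E_j$ there is a unique formal solution $\hat u[\ba]$ with
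\[
\pi_j\varphi_{\mu_j}\big|_{\sigma=0}=a_j\qquad(j\ge2).
\]
Each $\varphi_\mu$ is a polynomial in the $a_j$ with $\mu_j\le\mu$. We write $\hat u_{<\nu}[\ba]$ for the sum of the terms with $\mu<\nu$.

Time translation acts on formal solutions: define $\Theta_c$ by $\hat u[\Theta_c\ba](\sigma)=\hat u[\ba](\sigma-c)$. Then $(\Theta_c\ba)_j=e^{\mu_jc}\,\pi_j\varphi_{\mu_j}|_{\sigma=-c}$. Thus $\Theta_c$ induces a one-parameter group of diffeomorphisms of each $V_M$, and every orbit tends to $0$ as $c\to-\infty$.

\begin{definition}
The \emph{critical index} $m$ of $\ba$ is the least $j\ge2$ such that $\varphi_{\mu_j}$ is not a $\sigma$-independent element of $\cP_{\mu_j}$. If there is no such $j$, then $m=\infty$. We put $R_j=\pi_jg_{\mu_j}$.
\end{definition}

\begin{lemma}\label{lem:critical}
We have $\varphi_\mu\in\cP_\mu$ for all $\mu<\mu_m$. If $2\le j\le m$ is an integer, then $\varphi_{\mu_j}-\Xi_j\in\cP_{\mu_j}$, where $\Xi_j=\sigma R_j$ with $R_j\in E_j$ if $j$ is a polynomial index, and $\Xi_j=a_j$ otherwise. In particular, such a $j$ equals $m$ if and only if $\Xi_j\ne0$.
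\end{lemma}

\begin{proof}
Suppose that $\varphi_{\mu'}\in\cP_{\mu'}$ for all $\mu'<\mu$. Then $g_\mu\in\cP_\mu$ by \eqref{eq:u} and \eqref{eq:graded}. By \eqref{eq:rec},
\[
\pi_i\varphi_\mu=\frac{\pi_ig_\mu}{\mu_i-\mu}\in\cP_\mu\quad\text{if }\mu_i\ne\mu,\qquad \pi_j\varphi_\mu=a_j+\sigma R_j\quad\text{if }\mu_j=\mu .
\]
By \eqref{eq:parity}, $a_j\in\cP_{\mu_j}$ if $j$ is a polynomial index. Otherwise $R_j=0$ and $a_j\perp\cP_{\mu_j}$. The lemma follows by induction on $\mu$.
\end{proof}

\subsection{Asymptotic coefficients}

\begin{lemma}\label{lem:linear}
For every weight $\nu$, the map $w\mapsto\big((\partial_\sigma-L)w,\Pi_\nu w(0)\big)$ is an isomorphism $X_\nu\to Y_\nu\times Z_\nu$. If $\nu<\nu'$ are weights, $w\in X_\nu$ and $f=(\partial_\sigma-L)w\in Y_{\nu'}$, then
\[
w=\sum_{\nu<\mu_j<\nu'}e^{-\mu_j\sigma}b_j+w',
\]
where $b_j\in E_j$ and $w'\in X_{\nu'}$ are bounded linear functions of $(w,f)$.
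\end{lemma}

\begin{proof}
Given $(f,\psi)\in Y_\nu\times Z_\nu$, put
\[
w(\sigma)=e^{\sigma L}\psi+\int_0^\sigma e^{(\sigma-\tau)L}\Pi_\nu f(\tau)\,d\tau-\int_\sigma^\infty e^{(\sigma-\tau)L}(1-\Pi_\nu)f(\tau)\,d\tau .
\]
As $\nu$ is not one of the $\mu_j$, we get $\|w(\sigma)\|_{L^2}\le Ce^{-\nu\sigma}(\|f\|_{Y_\nu}+\|\psi\|_{L^2})$. The Schauder estimates then bound $w$ in $X_\nu$. Uniqueness follows by projecting onto each $E_j$.

For the second assertion, let $w'\in X_{\nu'}$ be the solution with data $(f,\Pi_{\nu'}w(0))$. Then $w-w'\in X_\nu$ solves the homogeneous equation, and its initial value lies in $\bigoplus_{\mu_j<\nu'}E_j$.
\end{proof}

\begin{proposition}\label{prop:stable}
There are $\eta>0$, a ball $B\subset Z_\delta$ centered at $0$, and smooth maps $B\ni\psi\mapsto u^\psi\in X_\delta$ and $A_j:B\to E_j$ $(j\ge2)$ with the following properties.
\begin{enumerate}
\item $u^\psi$ is the unique solution of \eqref{eq:u} with $\|u\|_{X_\delta}<\eta$ and $\Pi u(0)=\psi$.
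\item For every weight $\nu$, the map $\psi\mapsto u^\psi-\hat u_{<\nu}[A(\psi)]$ is smooth from $B$ to $X_\nu$. Here $A=(A_j)_{j\ge2}$.
\item At $\psi=0$ we have $u^\psi=0$ and $A_j=0$, and the derivatives of these maps are $e^{\sigma L}$ and $\pi_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\cN:X_\delta\to Y_\delta$ is smooth and vanishes to second order at $0$. So Lemma \ref{lem:linear} and the implicit function theorem give (1) and the assertions about $u^\psi$ in (3).

We prove (2) by induction, defining the $A_j$ along the way. For $\nu=\delta$ the sum $\hat u_{<\nu}$ is empty. Assume (2) for $\nu$. Put $v=\hat u_{<\nu}[A(\psi)]$, $\mu=\nu+\frac1{2n}$ and $\nu'=\nu+\frac1n$. Let $\tilde\varphi_\mu$ be the next formal coefficient, computed with $a_j=0$ if $\mu=\mu_j$. Then $w=u^\psi-v-e^{-\mu\sigma}\tilde\varphi_\mu\in X_\nu$ satisfies
\[
(\partial_\sigma-L)w=\big[\cN(u^\psi)-\cN(v)\big]+\Big[\cN(v)-\sum_{\mu'\le\mu}e^{-\mu'\sigma}g_{\mu'}\Big].
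\]
The first bracket is $\int_0^1D\cN\big(v+t(u^\psi-v)\big)[u^\psi-v]\,dt$. Since $D\cN(0)=0$, it is a smooth function of $\psi$ with values in $Y_{\nu+\delta}\subset Y_{\nu'}$. By Taylor's formula, the second bracket is a $Y_{\nu'}$-valued smooth function of the finitely many $A_i(\psi)$ occurring in $v$. Apply the second part of Lemma \ref{lem:linear}, and set $A_j(\psi)=b_j$ if $\mu=\mu_j$. This gives (2) for $\nu'$.

Clearly $A_j(0)=0$. Differentiating (2) at $0$ shows that $e^{\sigma L}\psi-\sum_{0<\mu_j<\nu}e^{-\mu_j\sigma}dA_j(0)\psi$ lies in $X_\nu$. Hence $dA_j(0)=\pi_j$.
\end{proof}

Now let $\Omega\in\cK$. By Theorem \ref{thm:known}, for all large $\sigma_0$ we have $u(\sigma_0+\cdot)=u^\psi$ with $\psi=\Pi u(\sigma_0)$. So $\ba(\Omega):=\Theta_{\sigma_0}A(\psi)$ satisfies
\begin{equation}\label{eq:expansion}
u-\hat u_{<\nu}[\ba(\Omega)]=O(e^{-\nu\sigma})\qquad\text{for every weight }\nu .
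\end{equation}
This property determines $\ba(\Omega)$. All derivatives of $u$ are bounded and $\nu$ is arbitrary, so by interpolation \eqref{eq:expansion} may be differentiated any number of times. The sequence $\ba(\Omega)$ is unchanged by translations and by replacing $\Omega$ with $\Omega_t$. It is equivariant under $O(n+1)$, and
\begin{equation}\label{eq:scaling}
\ba(\lambda\Omega)=\Theta_{-\log\lambda}\,\ba(\Omega)\qquad(\lambda>0).
\end{equation}
We write $m(\Omega)$ for its critical index.

\subsection{Expansion of the arrival time}

\begin{proposition}\label{prop:U}
Let $\Omega\in\cK$, $\ba=\ba(\Omega)$ and $m=m(\Omega)$.
\begin{enumerate}
\item $\Omega\in\cK(H_k)$ if and only if $a_k=nH_k$ and $a_j=0$ for all $j<k$.
\item If $m<\infty$, then \eqref{eq:singular} holds, with $H_m=-R_m/n$ if $m$ is a polynomial index and $H_m=a_m/n$ otherwise.
\item If $m=\infty$, then for every $\nu$ there is a polynomial $P$ with $U=P+O(|x|^\nu)$.
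\end{enumerate}
\end{proposition}

\begin{proof}
Write $x=e^{-\rho}\theta$. On the level set with parameter $\sigma$ we have $\rho=\sigma-u(\theta,\sigma)$. For large $\rho$ this can be solved as $\sigma=\rho+w(\theta,\rho)$, where all derivatives of $w$ are bounded, and
\begin{equation}\label{eq:invert}
w=u(\theta,\rho+w),\qquad T-U=\frac{|x|^2}{2n}\,e^{-2w}.
\end{equation}
If $a_k$ is the first nonzero coefficient, then $w=e^{-\mu_k\rho}(a_k+o(1))$. If there is none, $w$ decays faster than every exponential. This proves (1).

Let $m<\infty$. Say that a function is \emph{of type $\Xi$} if it has the form
\[
\sum_{0<\mu\le\mu_m}e^{-\mu\rho}p_\mu(\theta)+e^{-\mu_m\rho}\,\Xi(\theta,\rho)+O\big(e^{-(\mu_m+\frac1{2n})\rho}\big),\qquad p_\mu\in\cP_\mu .
\]
By \eqref{eq:expansion} and Lemma \ref{lem:critical}, $u$ is of type $\Xi_m$. Put $w_0=0$ and $w_{i+1}=u(\theta,\rho+w_i)$. Expanding each factor $e^{-\mu w_i}$ by Taylor's formula and using \eqref{eq:graded}, we see inductively that $w_i$ is of type $\Xi_m$ for $i\ge1$. Since $u$ and $u_\sigma$ are $O(e^{-\delta\sigma})$, we have $w-w_i=O(e^{-(i+1)\delta\rho})$. So $w$ is of type $\Xi_m$, and $e^{-2w}-1$ is of type $-2\Xi_m$.

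The remainder in the last expansion has bounded derivatives of all orders. By interpolation on the cylinders $\Sp^n\times[\rho,\rho+1]$, each of them is $O(e^{-(\mu_m+\frac1{4n})\rho})$. As $|x|^\mu p_\mu(x/|x|)$ is a polynomial, \eqref{eq:invert} gives (2). The same argument, truncated at any order and with $\Xi=0$, gives (3).
\end{proof}

\begin{corollary}\label{cor:reg}
Let $m=m(\Omega)<\infty$, $N=\lceil d_m\rceil$ and $\vartheta=d_m+1-N\in(0,1]$. Then $U\notin C^N$. More precisely:
\begin{enumerate}
\item If $m$ is not a polynomial index, then $U\in C^{N-1,\vartheta}$, and $U\notin C^{N-1,\vartheta'}$ for $\vartheta<\vartheta'\le1$.
\item If $m$ is a polynomial index, then $D^{N-1}U$ has modulus of continuity $Cr(1+|\log r|)$ and is not Lipschitz.
\end{enumerate}
\end{corollary}

\begin{proof}
The bounds in \eqref{eq:singular} make $\cE$ of H\"older class strictly better than $d_m$. Let $h=|x|^{m(m-1)/n}H_m$. In case (1), $h$ is homogeneous of degree $d_m$ and smooth away from $0$, so $h\in C^{N-1,\vartheta}$. In case (2), $h$ is a polynomial of degree $N$, so $|D^N(h\log|x|)|\le C(1+|\log|x||)$. This proves the positive assertions.

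If a negative assertion failed, Taylor's theorem would give a polynomial $Q$ with $U-Q=o(|x|^{d_m})$ in case (1), and with $U-Q=O(|x|^{d_m})$ in case (2). Both contradict \eqref{eq:singular}, since $h\neq0$ and in case (1) $h$ is not a polynomial.
\end{proof}

\section{The first obstruction}\label{sec:obstruction}

In this section $\ba$ satisfies $a_j=0$ for $j<k$ and $a_k\ne0$. We prove the following.

\begin{theorem}\label{thm:first}
The critical index of $\ba$ is at least $m(n,k)$. Equality holds precisely under the following conditions.
\begin{enumerate}
\item For $n=1$ and $k\ge3$: $a_{k+1}\ne0$ and $a_{k+3}\ne0$.
\item For $n=1$ and $k=2$: $\frac{17280}{91}\bar z_2z_3z_4+Q(z_2,\bar z_2,z_3,\bar z_3)\ne0$. Here $z_j$ is the coefficient of $e^{ij\theta}$ in $a_j$, and $Q$ is a universal polynomial.
\item For $n=k=3$: always.
\item In all other cases: $a_{m(n,k)}\ne0$.
\end{enumerate}
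\end{theorem}

Case (2) is the obstruction found in \cite{hz1}; it comes out of the same calculation as case (1).

\subsection{Resonances in the plane}

Let $n=1$, so that $\mu_j=j^2-2$ and every index is polynomial. Write $a_j=z_je^{ij\theta}+z_{-j}e^{-ij\theta}$ with $z_{-j}=\bar z_j$. We use a version of the bookkeeping in \cite[Section 4]{hz1}. For a finite nonempty multiset $S$ of integers of absolute value at least $2$, put
\[
z^S=\prod_{l\in S}z_l,\qquad l_S=\sum_{l\in S}l,\qquad\mu_S=\sum_{l\in S}(l^2-2),\qquad D_S=l_S^2-2-\mu_S .
\]
Call $S$ \emph{resonant} if $|S|\ge2$ and $D_S=0$. Equation \eqref{eq:u} has constant coefficients in $\theta$, so
\begin{equation}\label{eq:monomials}
\hat u[\ba]=\sum_Sc_S(\sigma)\,z^Se^{il_S\theta-\mu_S\sigma}.
\end{equation}
The polynomials $c_S$ are determined recursively: $c_{\{l\}}=1$, the expression $c_S'+D_Sc_S$ is a polynomial in the $c_{S'}$ with $S'\subsetneq S$, and $c_S(0)=0$ if $S$ is resonant. Suppose that no proper sub-multiset of $S$ is resonant. Then $c_S$ is constant if $S$ is not resonant, and $c_S=\varrho_S\sigma$ for a constant $\varrho_S$ if it is.

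\begin{lemma}\label{lem:resonance}
If $S$ is resonant and $|l|\ge k$ for all $l\in S$, then $|l_S|\ge m(1,k)$. If moreover $k\ge3$ and $l_S=2k+2$, then
\[
S=S_k:=\{k,\ k,\ k+3,\ -(k+1)\},
\]
and this multiset is resonant.
\end{lemma}

\begin{proof}
Write $S=\{l_1,\dots,l_p\}$ and $m=|l_S|$. Resonance means either of the equivalent conditions
\begin{equation}\label{eq:resonance}
m^2-2=\sum_i(l_i^2-2),\qquad\sum_{i<j}l_il_j=1-p .
\end{equation}
The second shows that $p\ge3$ and that both signs occur in $S$.

Let $k=2$ and $m\le4$. The only way to write $m^2-2$ as a sum of at least three of the numbers $2,7,14,\dots$ is $14=7\cdot2$. Then $l_S\equiv2\pmod4$, whereas $m=4$. So $m\ge5$.

From now on let $k\ge3$ and $m\le2k+2$. The letters $a,b,c,d$ denote integers that are at least $k$, and we describe $S$ up to an overall sign.

\emph{Case 1: $S=\{a,b,-c\}$.} Here \eqref{eq:resonance} reads $(a-c)(b-c)=c^2-2$. The two factors cannot be negative, since $(c-k)^2<c^2-2$. Hence $m=a+b-c\ge c+2\sqrt{c^2-2}>3c-1\ge2k+2$, a contradiction.

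\emph{Case 2: $S=\{a,b,-c,-d\}$ with $m=a+b-c-d$.} Then $a+b\ge m+2k$, so
\[
m^2=a^2+b^2+c^2+d^2-6\ge\tfrac12(m+2k)^2+2k^2-6 .
\]
This says that $m(m-4k)\ge8k^2-12>0$, a contradiction.

\emph{Case 3: $S=\{a,b,c,-d\}$.} Put $Y=a+b+c\ge9$. Now \eqref{eq:resonance} reads $dY=ab+bc+ca+3$. As $ab+bc+ca\ge kY$, we get $d\ge k+1$. Moreover,
\[
(a-b)^2+(b-c)^2+(c-a)^2=2Y(Y-3d)+18 .
\]
If $Y<3d$, the right side is nonnegative only for $Y=9$ and $3d=10$, which is impossible. So $Y\ge3d$ and $m=Y-d\ge2d\ge2k+2$. Equality forces $d=k+1$, $Y=3k+3$, and the left side to equal $18$. The only solution is $\{a,b,c\}=\{k,k,k+3\}$, and it does satisfy \eqref{eq:resonance}.

\emph{Case 4: $p\ge5$.} Put $t=\sum_i(|l_i|-k)$. Then
\[
4k^2+8k+2\ge m^2-2\ge p(k^2-2)+(2k+1)t .
\]
In particular $m^2\ge5k^2-8>4k^2$, so $m\in\{2k+1,2k+2\}$. If $p\ge6$, the inequality gives $k\le5$. If $p=5$, then $m$ is within $t$ of an odd multiple of $k$, so $t\ge k-2$. The inequality then gives $(3k-14)(k+1)\le0$, that is, $k\le4$.

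It remains to list, for $k=3,4,5$, the ways of writing $m^2-2$ as a sum of at least five numbers $l^2-2$ with $l\ge k$.
\begin{itemize}
\item $k=3$. There is none for $m=7$. For $m=8$ there is only $62=34+4\cdot7$, and then $3$ divides $l_S$.
\item $k=4$. For $m=9$ there is only $79=23+4\cdot14$, and then $l_S\equiv\pm5\pmod8$. For $m=10$ there is only $98=7\cdot14$, and then $4$ divides $l_S$.
\item $k=5$. Here $p\ge6$, so $m=12$. But $142=6\cdot23+4$ has no such representation.
\end{itemize}
In each instance $|l_S|\ne m$, so this case does not occur.
\end{proof}

\subsection{The coefficient of the first resonance}

Put
\[
\beta(l,l')=4+ll'-l^2-l'^2 .
\]
Let $S$ be resonant, with no resonant proper sub-multiset. Regard its elements as labelled, so that $S$ is a set. For subsets $I\subset S$ define $y_I=1$ if $|I|=1$, and recursively
\begin{equation}\label{eq:tree}
N_I=\sum_{I=J\sqcup J'}\beta(l_J,l_{J'})\,y_Jy_{J'}\quad(|I|\ge2),\qquad y_I=\frac{N_I}{D_I}\quad(2\le|I|<|S|).
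\end{equation}
The sum is over unordered partitions into two nonempty parts. Let $S!$ be the product of the factorials of the multiplicities in $S$.

\begin{lemma}\label{lem:curvature}
We have $\displaystyle2(l_S^2-1)\,\varrho_S=\frac{N_S}{S!}\prod_{l\in S}2(l^2-1)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the curvature of $\partial\Omega_t$ as a function of the normal angle $\phi$. It satisfies $\kappa_t=\kappa^2(\kappa_{\phi\phi}+\kappa)$ by \cite{gh}. As in \cite{dhs} we pass to $\kappa^2$. Since $\partial_\sigma=s^2\partial_t$, the function $q=s^2\kappa^2-1$ satisfies
\begin{equation}\label{eq:q}
q_\sigma=q_{\phi\phi}+2q+qq_{\phi\phi}-\tfrac12q_\phi^2+2q^2 .
\end{equation}
In terms of $u$,
\[
\phi=\theta-\arctan u_\theta,\qquad 1+q=e^{-2u}\,\frac{(1+u_\theta^2-u_{\theta\theta})^2}{(1+u_\theta^2)^3}.
\]
Solve the first relation for $\theta$ and apply Taylor's formula. To any order, $q(\phi,\sigma)$ is then a polynomial with constant coefficients in $u,u_\theta,u_{\theta\theta},\dots$ evaluated at $\theta=\phi$, and its linear part is $-2(u+u_{\theta\theta})$. By \eqref{eq:expansion} and \eqref{eq:monomials}, $q$ has a differentiable asymptotic expansion $\sum_I\tilde c_I(\sigma)z^Ie^{il_I\phi-\mu_I\sigma}$ over multisets $I$. Here $\tilde c_I-2(l_I^2-1)c_I$ is a polynomial in the $c_{I'}$ with $I'\subsetneq I$. In particular, $\tilde c_{\{l\}}=2(l^2-1)$, the $\tilde c_I$ with $I\subsetneq S$ are constant, and $\tilde c_S'=2(l_S^2-1)\varrho_S$.

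Any finite number of the coefficients $z_j$, $j\geq 2$, can be prescribed, by Theorem \ref{thm:prescribe} below, whose proof does not use this section. We may therefore compare the monomials $z^I$ in \eqref{eq:q}. This gives
\[
\tilde c_I'+D_I\tilde c_I=\frac12\sum_{J+J'=I}\beta(l_J,l_{J'})\,\tilde c_J\tilde c_{J'},
\]
with the sum over ordered pairs of nonempty multisets. Multiplying by $I!/\prod_{l\in I}2(l^2-1)$ turns this into \eqref{eq:tree} for $I\subsetneq S$, and into the assertion for $I=S$.
\end{proof}

\begin{proposition}\label{prop:coefficient}
We have $\varrho_{\{-2,3,4\}}=\frac{17280}{91}$. For $k\ge3$,
\[
N_{S_k}=\frac{6k^2(k+2)(k+3)(2k+1)(2k+3)(k^2+2k+2)}{(k^2+1)(k^2+3k+1)(k^2+4k+2)(3k^2+6k+2)(k^2+2k-2)},
\]
and hence $\varrho_{S_k}>0$.
\end{proposition}

The recursion \eqref{eq:tree} is carried out in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{thm:first} for $n=1$]
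Only multisets with all $|l|\ge k$ contribute to \eqref{eq:monomials}. By Lemma \ref{lem:resonance}, none of those with $\mu_S<\mu_{m(1,k)}$ is resonant, so their $c_S$ are constant. Hence $R_j=0$ for $j<m(1,k)$, and the critical index is at least $m(1,k)$ by Lemma \ref{lem:critical}.

The coefficient of $e^{im(1,k)\theta}$ in $R_{m(1,k)}$ is $\sum\varrho_Sz^S$, summed over the resonant $S$ with $l_S=m(1,k)$. For $k\ge3$ it equals
\[
\varrho_{S_k}\,z_k^2\,z_{k+3}\,\bar z_{k+1},
\]
which proves (1). For $k=2$ we have $\mu_S=23$, so $|l|\le4$ on $S$. If $S$ contains $\pm4$, then $23=14+7+2$ and $l_S=5$ force $S=\{-2,3,4\}$. This proves (2).
\end{proof}

\subsection{Higher dimensions}

The exceptional case rests on the following fact.

\begin{lemma}\label{lem:cubic}
If $H\ne0$ is a real homogeneous harmonic cubic on $\RR^4$, then $\pi_4(H^2)\ne0$.
\end{lemma}

\begin{proof}
Suppose not. Then $H^2$ is a harmonic polynomial plus a multiple of $|x|^4$. So $2|DH|^2=\Delta(H^2)$ is divisible by $|x|^2$. Identify $\CC^4$ with the $2\times2$ matrices by
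\[
X=\begin{pmatrix}x_1+ix_2&-x_3+ix_4\\x_3+ix_4&x_1-ix_2\end{pmatrix}.
\]
Writing $H_{ab}=\partial H/\partial X_{ab}$, we have the polynomial identities
\[
|x|^2=\det X,\qquad\Delta=4(\partial_{11}\partial_{22}-\partial_{12}\partial_{21}),\qquad|DH|^2=4\det(H_{ab}).
\]
For $\xi,\eta\in\CC^2$ put $f(\xi,\eta)=H(\xi\eta^{\mathsf T})$. This polynomial is cubic in each of $\xi$ and $\eta$. It is nonzero, because a nonzero harmonic polynomial is not divisible by the irreducible polynomial $|x|^2$.

Harmonicity says that $\partial_{ac}\partial_{db}H=\partial_{ab}\partial_{dc}H$ for all indices. With Euler's identity this gives
\[
f_{\xi_a\eta_b}=H_{ab}+\sum_{c,d}\xi_d\eta_c\,\partial_{ac}\partial_{db}H=3H_{ab}(\xi\eta^{\mathsf T}).
\]
Since $\det(\xi\eta^{\mathsf T})=0$, the matrix $M=(f_{\xi_a\eta_b})$ has rank at most one. Hence $(\xi^{\mathsf T}M\eta)M=(M\eta)(\xi^{\mathsf T}M)$, which by Euler's identity reads $ff_{\xi_a\eta_b}=f_{\xi_a}f_{\eta_b}$. So $\partial_{\xi_a}\partial_{\eta_b}\log f=0$ where $f\neq 0$. It follows that $f=p(\xi)q(\eta)$ for two nonzero cubic forms $p$ and $q$.

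Complex conjugation of $x$ corresponds to $X\mapsto J\bar XJ^{\mathsf T}$, where $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. As $H$ is real, $f(J\bar\xi,J\bar\eta)=\overline{f(\xi,\eta)}$. So $p(J\bar\xi)=c\,\overline{p(\xi)}$ for a constant $c$. Applying this twice and using $J^2=-1$ gives $p(-\xi)=|c|^2p(\xi)$. This is impossible, since $p$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first} for $n\ge2$]
We have $\varphi_\mu=0$ for $\mu<\mu_k$ and $g_\mu=0$ for $\mu<2\mu_k$. In particular the critical index is at least $k$, and $R_k=0$. If $k$ or $k+1$ is not a polynomial index, the theorem follows from Lemma \ref{lem:critical}.

Suppose that both are polynomial indices. Then $n$ divides $k$. It cannot divide $k+1$ as well, so $k+2$ is not a polynomial index. Also $k\ge3$, and $k=3$ occurs exactly for $n=3$. Now
\[
2\mu_k-\mu_{k+1}=(k-3)\Big(1+\frac kn\Big).
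\]
If $k>3$, this gives $R_{k+1}=0$. By Lemma \ref{lem:critical} the critical index is then at least $k+2=m(n,k)$, with equality if and only if $a_{k+2}\ne0$.

If $n=k=3$, then $\mu_4=2\mu_3$ and $\Delta a_3=-15a_3$. So $g_{\mu_4}=-2a_3^2-\frac23a_3\Delta a_3=8a_3^2$. By Lemma \ref{lem:cubic}, $R_4=8\pi_4(a_3^2)\ne0$, and the critical index is $4$.
\end{proof}

\section{Prescribing higher order asymptotics}\label{sec:prescribe}

Let $\ba^M(\Omega)=(a_2,\dots,a_M)\in V_M$ consist of the first coefficients of $\ba(\Omega)$.

\begin{theorem}\label{thm:prescribe}
Let $M\ge2$.
\begin{enumerate}
\item The map $\ba^M:\cK\to V_M$ is continuous for the Hausdorff distance.
\item Every $\Omega\in\cK^\infty$ belongs to a smooth family $\Omega^b\in\cK^\infty$, defined for $b\in V_M$ near $\ba^M(\Omega)$, with $\ba^M(\Omega^b)=b$.
\item The map $\ba^M:\cK^\infty\to V_M$ is surjective.
\end{enumerate}
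\end{theorem}

\begin{proof}
For $v$ near $0$ in $C^{2+\alpha}(\Sp^n)$, use Proposition \ref{prop:stable} to define
\[
G(v)=(1-\Pi)\big(v-u^{\Pi v}(0)\big)\in E_0\oplus E_1,\qquad A^M(v)=\big(A_2(\Pi v),\dots,A_M(\Pi v)\big).
\]
The map $F=(G,A^M)$ takes values in $W:=E_0\oplus\dots\oplus E_M$. It is smooth, and $dF(0)$ is the projection onto $W$. The equation $G(v)=0$ means that $v=u^{\Pi v}(0)$.

Suppose that a domain $\Omega'\in\cK$ satisfies, at some time $t_0>0$,
\begin{equation}\label{eq:graph}
\partial\Omega'_{t_0}=\{y+e^{-c+v(\theta)}\theta:\ \theta\in\Sp^n\}
\end{equation}
with $G(v)=0$. The function $u^{\Pi v}(\sigma-c)$ defines a mean curvature flow that starts from this hypersurface and shrinks to $y$. By uniqueness it is the flow of $\Omega'$. Therefore
\begin{equation}\label{eq:readoff}
\ba^M(\Omega')=\Theta_cA^M(v).
\end{equation}

Now fix $\Omega$ with $x_0=0$. Let $\sigma_0$ be large and let $t_0$ be the corresponding time. Then \eqref{eq:graph} holds for $\Omega$ with $y=0$, $c=\sigma_0$ and $v=v_0:=u(\sigma_0)$. We have $G(v_0)=0$, and $v_0\to0$ in $C^\infty$ as $\sigma_0\to\infty$.

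\smallskip
\noindent\textbf{Step 1: continuity.} Let $\Omega^i\to\Omega$. There are $\epsilon_i\to0$ with $(1-\epsilon_i)\Omega\subset\Omega^i\subset(1+\epsilon_i)\Omega$. By comparison and scaling, $\Omega^i_t\to\Omega_t$ uniformly for $t$ near $t_0$. By convexity, the boundaries are locally graphs with uniformly bounded gradient. The interior estimates of \cite{eh} then show that $\Omega^i_{t_0}\to\Omega_{t_0}$ smoothly.

For $(y,c)$ near $(0,\sigma_0)$, let $v^i_{y,c}$ and $v_{y,c}$ be the functions that represent $\Omega^i_{t_0}$ and $\Omega_{t_0}$ as in \eqref{eq:graph}. At $(0,\sigma_0)$,
\[
\partial_cv_{y,c}=1,\qquad e^{-\sigma_0}D_yv_{y,c}=-e^{-v_0}(\theta-\nabla v_0).
\]
As $\sigma_0\to\infty$, these functions tend to a basis of $E_0\oplus E_1$. So for large $\sigma_0$, the map $(y,c)\mapsto G(v_{y,c})$ has a nondegenerate zero at $(0,\sigma_0)$. The maps $(y,c)\mapsto G(v^i_{y,c})$ converge to it in $C^1$, and therefore have zeros $(y_i,c_i)\to(0,\sigma_0)$. By \eqref{eq:readoff}, $\ba^M(\Omega^i)\to\ba^M(\Omega)$.

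\smallskip
\noindent\textbf{Step 2: local sections.} Let $\Omega\in\cK^\infty$. Take $\sigma_0$ so large that $dF(v_0)$ is invertible on $W$. Normal variations of the flow solve the linear parabolic equation $f_t=\Delta f+|\mathrm{II}|^2f$ on $\partial\Omega_t$, whose coefficients are smooth for $0\le t\le t_0$. Let $\mathcal S(t',t)$ be its solution operator.

The range of $\mathcal S(t_0,0)$ is dense in $C^\infty(\partial\Omega_{t_0})$. Indeed, suppose that a distribution $g$ annihilates it. Then $g(t)=\mathcal S(t_0,t)^*g$ is a smooth solution of the adjoint equation for $0\le t<t_0$, and $g(0)=0$. Backward uniqueness for linear parabolic equations \cite{lm} gives $g(t)=0$ for all $t<t_0$. Letting $t\to t_0$ gives $g=0$.

Given a linear map $W\ni\xi\mapsto f_\xi\in C^\infty(\partial\Omega)$ and small $\xi$, let $\Omega(\xi)\in\cK^\infty$ be bounded by the normal graph of $f_\xi$. Represent $\Omega(\xi)_{t_0}$ as in \eqref{eq:graph} by a function $v_\xi$, with $y=0$ and $c=\sigma_0$. Then $v_\xi$ depends smoothly on $\xi$. Its first variation is $\mathcal S(t_0,0)f_\xi$ times a fixed positive smooth function.

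By density, we can choose $f_\xi$ so that this first variation is as close as we wish to the inclusion $W\to C^{2+\alpha}$. Then $\xi\mapsto F(v_\xi)$ is a local diffeomorphism at $0$. Let $\xi(b)$ be the solution of $F(v_\xi)=(0,\Theta_{-\sigma_0}b)$, and put $\Omega^b=\Omega(\xi(b))$. By \eqref{eq:readoff}, $\ba^M(\Omega^b)=b$.

\smallskip
\noindent\textbf{Step 3: surjectivity.} A ball has $\ba=0$, so by Step 2 the image contains a neighborhood of $0$. By \eqref{eq:scaling} it is invariant under $\Theta_c$, and every orbit of $\Theta_c$ enters this neighborhood.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $\mathcal A\subset V_M$ be an affine subspace, and let $\Phi$ be a polynomial map on $\mathcal A$ that does not vanish identically. Then the domains with $\Phi(\ba^M(\Omega))\ne0$ are generic in $\{\Omega\in\cK:\ba^M(\Omega)\in\mathcal A\}$.
\end{corollary}

\begin{proof}
The set $\{\Phi\ne0\}$ is open and dense in $\mathcal A$. So openness follows from Theorem \ref{thm:prescribe}(1), and density in the $C^\infty$ topology from Theorem \ref{thm:prescribe}(2). For density in the Hausdorff distance, first replace $\Omega$ by $\Omega_t\in\cK^\infty$ with $t$ small. This does not change $\ba$.
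\end{proof}

\section{Convergence of the expansion}\label{sec:analytic}

\begin{theorem}\label{thm:analytic}
If $m(\Omega)=\infty$, then $U$ is real analytic near the extinction point.
\end{theorem}

The proof shows that two complex valued solutions of \eqref{eq:u} which agree to infinite order at $\sigma=\infty$ coincide. For real flows, results of this kind are proved in \cite{str2,dhh}. Here the difference solves an equation with complex leading coefficients, so we argue differently.

\begin{proof}
By Lemma \ref{lem:critical}, each $\hat u_{<\nu}$ is a polynomial in $e^{-\sigma}$. In particular it is periodic with period $2\pi i$. Fix $\delta'\in(\delta,\mu_2)$. Dilating $\Omega$ translates $\sigma$, so by Theorem \ref{thm:known} we may assume that $\|u\|_{X_{\delta'}}$ is as small as we like. Norms without a subscript are those of $C^{2+\alpha}(\Sp^n;\CC)$.

\smallskip
\noindent\textbf{Step 1: holomorphic extension.} We use Angenent's parameter trick \cite{an}. The map $\cN$ is holomorphic from a small ball in the complexification of $X_\delta$ to that of $Y_\delta$. By Lemma \ref{lem:linear} and the holomorphic implicit function theorem, there is $\epsilon_0>0$ such that for $|\zeta-1|<\epsilon_0$ and small $\psi$ the problem
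\[
\partial_\tau w=\zeta\big(Lw+\cN(w)\big),\qquad\Pi w(0)=\psi
\]
has a unique small solution $w_\zeta\in X_\delta$, which is holomorphic in $\zeta$. We may assume that $(1-\epsilon_0)\delta'>\delta$. Take $\psi=\Pi u(0)$. For real $\zeta$, the function $u(\zeta\tau)$ is a small solution in $X_\delta$, so it equals $w_\zeta(\tau)$.

For each $\tau>0$, the map $\sigma\mapsto w_{\sigma/\tau}(\tau)$ is therefore a holomorphic extension of $u$ to the disc $|\sigma-\tau|<\epsilon_0\tau$. If two of these discs meet, their intersection is convex and contains a real interval, so the extensions agree. We obtain a holomorphic extension of $u$ to a sector $\Sigma=\{|\arg\sigma|<\gamma\}$, with
\begin{equation}\label{eq:sector}
\|u(\sigma)\|\le Ce^{-\delta|\sigma|/2}\qquad(\sigma\in\Sigma).
\end{equation}
By the identity theorem it solves \eqref{eq:u}. The function
\[
w(\sigma)=u(\sigma+2\pi i)-u(\sigma)
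\]
is bounded and holomorphic near a closed sector $\Sigma'=\sigma_1+\overline\Sigma$, with $\sigma_1>0$ large. We will show that $w=0$.

\smallskip
\noindent\textbf{Step 2: $w$ decays faster than every exponential.} Fix a weight $\nu$ and put $r=u-\hat u_{<\nu}$. For large real $\sigma$, consider the upper half-disc of radius $10$ centered at $\sigma$. There $\log\|r\|$ is subharmonic, and $\|r\|\le C_\nu$. On the diameter, $\|r\|\le C_\nu e^{-\nu\sigma}$ by Proposition \ref{prop:stable}. Hence
\[
\|r(\sigma+2\pi i)\|\le C_\nu e^{-\omega\nu\sigma},
\]
where $\omega>0$ is the harmonic measure of the diameter at $\sigma+2\pi i$, an absolute constant. By periodicity of $\hat u_{<\nu}$ we have $w(\sigma)=r(\sigma+2\pi i)-r(\sigma)$. As $\nu$ is arbitrary, $\|w(\sigma)\|$ decays faster than every exponential along the real axis.

\smallskip
\noindent\textbf{Step 3: the decay is doubly exponential.} Subtracting the two equations and using \eqref{eq:sector}, we find for large real $\sigma$ that
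\[
\|(\partial_\sigma-L)w\|_{L^2}\le Ce^{-\delta\sigma/2}\|w\|_{H^2}.
\]
We apply a weighted estimate in a spectral gap, in the manner of \cite{agn}. For every weight $\nu$ we have $|\mu_j-\nu|\ge\frac1{2n}$, and hence $1+|\mu_j|\le C\nu|\mu_j-\nu|$ for all $j$. Expanding in spherical harmonics and using Plancherel's theorem in $\sigma$ gives
\[
\|W\|_{L^2(\RR;H^2)}\le C\nu\,\|(\partial_\sigma-\nu-L)W\|_{L^2(\RR;L^2)}
\]
for all $W\in L^2(\RR;H^2)\cap H^1(\RR;L^2)$.

Let $\chi$ be a fixed smooth function that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For large $\tau$, Step 2 allows us to take $W=e^{\nu\sigma}\chi(\sigma-\tau)w$. We obtain
\[
\|W\|_{L^2(\RR;H^2)}\le C_0\nu\Big(e^{-\delta\tau/2}\|W\|_{L^2(\RR;H^2)}+e^{\nu(\tau+1)}\Big),
\]
with $C_0$ independent of $\nu$ and $\tau$. Choose the weight $\nu$ so that $\frac14\le C_0\nu e^{-\delta\tau/2}\le\frac12$, and absorb the first term. This yields
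\begin{equation}\label{eq:double}
\|w\|_{L^2(\Sp^n\times[\tau+2,\tau+3])}\le2C_0\nu e^{-\nu}\le C\exp\big(-ce^{\delta\tau/2}\big),\qquad c>0 .
\end{equation}

\smallskip
\noindent\textbf{Step 4: $w=0$.} For $h\in C^\infty(\Sp^n)$, the function
\[
f(\sigma)=\int_0^1\!\int_{\Sp^n}w(\theta,\sigma+t)h(\theta)\,d\theta\,dt
\]
is bounded and holomorphic on $\Sigma'$. So $\tilde f(\xi)=f(\sigma_1+\xi^{2\gamma/\pi})$ is bounded and continuous on $\{\mathrm{Re}\,\xi\ge0\}$, and holomorphic inside. By \eqref{eq:double}, $e^{\lambda\xi}\tilde f(\xi)$ is bounded on the positive real axis for every $\lambda>0$.

The Phragm\'en--Lindel\"of principle in the two quadrants shows that $e^{\lambda\xi}\tilde f$ is bounded in the half-plane. It is therefore bounded by $\sup|\tilde f|$, its bound on the imaginary axis. Letting $\lambda\to\infty$ gives $f=0$. Differentiating, $w(\sigma+1)=w(\sigma)$. Since $w\to0$, we conclude that $w=0$.

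\smallskip
\noindent\textbf{Step 5: analyticity.} By Step 4, $u$ is a holomorphic function $\tilde u$ of $s=e^{-\sigma}$ on a punctured disc. By \eqref{eq:sector} it extends to $s=0$, with $\tilde u(\theta,0)=0$. The functions $s\mapsto se^{\tilde u(\theta,s)}$ are uniformly bounded on a disc and have derivative $1$ at $0$. So they have uniformly bounded inverses on a disc that does not depend on $\theta$. As $T-U=s^2/2n$ and $|x|=se^{\tilde u}$, we get for small $|x|$
\[
T-U(x)=\sum_{d\ge2}|x|^dp_d\Big(\frac x{|x|}\Big),\qquad\sup_{\Sp^n}|p_d|\le C^d .
\]
By Proposition \ref{prop:U}(3), the $d$-th term is a homogeneous polynomial $P_d$. By polarization, the symmetric $d$-linear form of $P_d$ has norm at most $(d^d/d!)\,C^d\le(eC)^d$. Hence $|P_d(x+iy)|\le(eC)^d(|x|+|y|)^d$, and $\sum P_d$ converges uniformly near the origin of $\CC^{n+1}$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

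\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
If $m(\Omega)=\infty$, then (1) holds by Theorem \ref{thm:analytic}. Otherwise (2) holds by Proposition \ref{prop:U}. The proof of Corollary \ref{cor:reg} shows that (2) is incompatible with $U\in C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $M=m(n,k)$. By Proposition \ref{prop:U}(1), $\cK(H_k)$ is the preimage under $\ba^M$ of the affine subspace
\[
\mathcal A=\{a_2=\dots=a_{k-1}=0,\ a_k=nH_k\}\subset V_M .
\]
By Theorem \ref{thm:first}, $m(\Omega)\ge M$ on $\cK(H_k)$. So (1) follows from Corollary \ref{cor:reg} and Theorem \ref{thm:analytic}. Since $d_{M+1}>d_M+1>N$, the same results show that $U\notin C^N$ exactly when $m(\Omega)=M$. In that case Corollary \ref{cor:reg} also excludes $C^{N-1,\alpha}$ for $N-1+\alpha>d$.

By Theorem \ref{thm:first}, the condition $m(\Omega)=M$ has the form $\Phi(\ba^M(\Omega))\ne0$, for a polynomial map $\Phi$ that does not vanish identically on $\mathcal A$. Genericity follows from Corollary \ref{cor:generic}. In the two cases listed in (3), the condition holds on all of $\mathcal A$.

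Finally, fix $b\in\mathcal A$ with $\Phi(b)\ne0$. By Theorem \ref{thm:prescribe}(3), for each $r>0$ there is $\Omega^r\in\cK^\infty$ with $\ba^M(\Omega^r)=b$ and $\|a_{M+1}(\Omega^r)\|_{L^2}=r$. Suppose that the arrival times of $\Omega^r$ and $\Omega^{r'}$ agree after a rigid motion, a rescaling by $\lambda$ and truncation. The rescaling multiplies the first nonzero coefficient $a_k$ by $\lambda^{-\mu_k}$, and the other operations preserve every $\|a_j\|_{L^2}$. So $\lambda=1$, and then $r=r'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Part (2) is the case $n=1$, $k\ge3$ of Theorem \ref{thm:general}. For (1), Lemma \ref{lem:resonance} with $k=2$ gives $m(\Omega)\ge5$ for every planar $\Omega$. So $U\notin C^{25}$ exactly when $R_5\ne0$. The coefficient of $e^{5i\theta}$ in $R_5$ is the polynomial in Theorem \ref{thm:first}(2), which is not identically zero on $V_4$. Apply Corollary \ref{cor:generic} with $\mathcal A=V_4$.
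\end{proof}

\appendix

\section{Explicit computations}\label{app}

We prove Proposition \ref{prop:coefficient}. For a pair, \eqref{eq:tree} gives
\[
y_{\{l,l'\}}=\frac{\beta(l,l')}{2(ll'+1)} .
\]

\subsection{The cubic resonance}
For $S=\{-2,3,4\}$ we have $y_{\{3,4\}}=-\frac9{26}$, $y_{\{-2,3\}}=\frac32$ and $y_{\{-2,4\}}=\frac{12}7$. Also $\beta(7,-2)=-63$, $\beta(1,4)=-9$ and $\beta(2,3)=-3$. So
\[
N_S=\frac{567}{26}-\frac{27}2-\frac{36}7=\frac{288}{91},\qquad\varrho_S=\frac{6\cdot16\cdot30}{48}\,N_S=\frac{17280}{91}.
\]
Up to a sign convention, this is the constant obtained in \cite[Appendix B]{hz1} from the elliptic equation.

\subsection{The quartic resonance}
Put $K=k+1$. Then $S_k=\{a,a,b,c\}$ with $a=K-1$, $b=K+2$ and $c=-K$. Abbreviate
\begin{gather*}
A=K^2-2K+2,\qquad B=K^2+K-1,\qquad C=K^2+2K-1,\\
E=3K^2-1,\qquad G=K^2-3 .
\end{gather*}
The pairs give
\[
y_{aa}=-\frac{(K-3)(K+1)}{2A},\quad y_{ab}=-\frac{K^2+K+3}{2B},\quad y_{ac}=\frac32,\quad y_{bc}=\frac{3K(K+2)}{2C}.
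\]
For the triples, $D_{aab}=2E$, $D_{aac}=-2G$ and $D_{abc}=-2K^2$. So \eqref{eq:tree} reads
\begin{align*}
2E\,y_{aab}&=(-3K^2+6K-8)\,y_{aa}+2(-3K^2-3K+1)\,y_{ab},\\
-2G\,y_{aac}&=(-7K^2+10K)\,y_{aa}+2(-K^2+K+3)\,y_{ac},\\
-2K^2y_{abc}&=(-7K^2-5K+3)\,y_{ab}-(K^2+5K+3)\,y_{ac}-(K-1)(K-3)\,y_{bc}.
\end{align*}
Therefore
\begin{align*}
y_{aab}&=\frac{3(3K^6-3K^5+2K^4+7K^3-9K^2+6K+4)}{4ABE},\\
y_{aac}&=-\frac{K^4-6K^3-7K^2+6K+36}{4AG},\\
y_{abc}&=-\frac{K^4+5K^3+10K^2+19K+1}{4BC}.
\end{align*}
The seven partitions of the labelled set $S_k$ give
\begin{align*}
N_{S_k}={}&(4-13K^2)\,y_{aab}-(K^2+8)\,y_{aac}-2(4K^2+6K-1)\,y_{ab}y_{ac}\\
&+2(1-K^2)\,y_{abc}-4(K-1)(K-2)\,y_{aa}y_{bc}.
\end{align*}
The first line equals $\frac{(K^2-1)V}{2ABEG}$ and the second equals $\frac{(K^2-1)W}{2ABC}$, where
\begin{align*}
V&=-21K^8+69K^7+49K^6-344K^5+67K^4+455K^3+19K^2-132K-18,\\
W&=7K^6-9K^5-46K^4+75K^3+79K^2-36K+2 .
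\end{align*}
In $VC+WEG$ the terms of degree $7$ to $10$ cancel, leaving
\begin{align*}
VC+WEG&=48K^6+48K^5-60K^4+36K^3-84K^2-12K+24\\
&=12(K-1)(K+2)(4K^2-1)(K^2+1).
\end{align*}
Hence
\[
N_{S_k}=\frac{6(K-1)^2(K+1)(K+2)(4K^2-1)(K^2+1)}{ABCEG},
\]
which is the formula in Proposition \ref{prop:coefficient}. For example, when $k=3$ the five terms are
\[
-\frac{153918}{893}-\frac{108}{13}+\frac{6003}{38}+\frac{12195}{874}+\frac{216}{23}=\frac{173502}{267007}=\frac{2\cdot3^6\cdot7\cdot17}{13\cdot19\cdot23\cdot47}.
\]

\begin{thebibliography}{99}

\bibitem{agn} S. Agmon and L. Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. 16 (1963), 121--239.

\bibitem{an} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{cgg} Y.-G. Chen, Y. Giga and S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.

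\bibitem{cm16} T. H. Colding and W. P. Minicozzi II, \emph{Differentiability of the arrival time}, Comm. Pure Appl. Math. 69 (2016), 2349--2363.

\bibitem{dhh} J. Daniels-Holgate and O. Hershkovits, \emph{How close is too close for singular mean curvature flows?}, arXiv:2503.11522.

\bibitem{dhs} P. Daskalopoulos, R. Hamilton and N. \v{S}e\v{s}um, \emph{Classification of compact ancient solutions to the curve shortening flow}, J. Differential Geom. 84 (2010), 455--464.

\bibitem{eh} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. 105 (1991), 547--569.

\bibitem{es1} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. 33 (1991), 635--681.

\bibitem{es3} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature. III}, J. Geom. Anal. 2 (1992), 121--150.

\bibitem{fs} C. Foias and J.-C. Saut, \emph{Linearization and normal form of the Navier--Stokes equations with potential forces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 4 (1987), 1--47.

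\bibitem{gh} M. Gage and R. S. Hamilton, \emph{The heat equation shrinking convex plane curves}, J. Differential Geom. 23 (1986), 69--96.

\bibitem{hz1} Y. Huang and J. Zhu, \emph{General regularity obstructions for the arrival time equation}, arXiv:2609.31599.

\bibitem{hz2} Y. Huang and J. Zhu, \emph{Optimal regularity for the arrival time equation}, arXiv:2609.31610.

\bibitem{hui84} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. 20 (1984), 237--266.

\bibitem{hui93} G. Huisken, \emph{Local and global behaviour of hypersurfaces moving by mean curvature}, Proc. Sympos. Pure Math. 54, Part 1 (1993), 175--191.

\bibitem{ks} R. V. Kohn and S. Serfaty, \emph{A deterministic-control-based approach to motion by curvature}, Comm. Pure Appl. Math. 59 (2006), 344--407.

\bibitem{lm} J.-L. Lions and B. Malgrange, \emph{Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques}, Math. Scand. 8 (1960), 277--286.

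\bibitem{os} S. Osher and J. A. Sethian, \emph{Fronts propagating with curvature-dependent speed: algorithms based on Hamilton--Jacobi formulations}, J. Comput. Phys. 79 (1988), 12--49.

\bibitem{se} N. \v{S}e\v{s}um, \emph{Rate of convergence of the mean curvature flow}, Comm. Pure Appl. Math. 61 (2008), 464--485.

\bibitem{str} N. Strehlke, \emph{Asymptotics for the level set equation near a maximum}, arXiv:1806.00930.

\bibitem{str2} N. Strehlke, \emph{A unique continuation property for the level set equation}, arXiv:1806.00389.

\bibitem{sx} A. Sun and J. Xue, \emph{Generic regularity of level set flows with spherical singularity}, arXiv:2204.07896.

\end{thebibliography}

\end{document}
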